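\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\tr}{tr}
\title{\bf Covering a cubic graph of oddness 2 by 5 perfect matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Berge conjectured that five perfect matchings suffice to cover the edges of any
bridgeless cubic graph. We prove this for every bridgeless cubic graph with a
2-factor that has exactly two odd circuits, provided that five edge-disjoint
paths join these two circuits. The number of even circuits is unrestricted. In
particular, the conjecture holds for all cyclically 5-edge-connected cubic graphs
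of oddness 2. Without the assumption on paths we show that 7 perfect matchings
suffice, which improves the bound 11 of Sun and Wang. The proofs use determinantal
identities for the Pfaffian of the Tutte matrix.
\end{abstract}

\textbf{MSC 2020:} 05C70, 05C50

\textbf{Keywords:} Berge Conjecture; perfect matching cover; cubic graph; oddness; Pfaffian

\section{Introduction}

We allow parallel edges but not loops. A family of perfect matchings {\em covers}
a set of edges if its union contains that set. A {\em perfect matching cover} of
$G$ is a family that covers $E(G)$, and its {\em order} is the number of its
members, repetitions being allowed. The {\em oddness} of a bridgeless cubic graph
is the least number of odd circuits in a 2-factor. This number is even, and it is
$0$ exactly when the graph is 3-edge-colorable.

It follows from Tutte's theorem \cite{Tutte} that each edge of a bridgeless cubic
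graph lies in a perfect matching, so such a graph always has a perfect matching
cover. The Petersen graph has none of order 4. Berge conjectured that no graph is
worse.

\begin{conj}[Berge]\label{Berge}
Each bridgeless cubic graph has a perfect matching cover of order $5$.
\end{conj}

\begin{conj}[Fulkerson \cite{Fulkerson}]\label{Fulkerson}
Each bridgeless cubic graph has a perfect matching cover of order $6$ in which
every edge is covered exactly twice.
\end{conj}

The two conjectures are equivalent by a theorem of Mazzuoccolo
\cite{Mazzuoccolo}, although the equivalence is not known to hold graph by graph.
M\'a\v{c}ajov\'a and Mazzuoccolo \cite{MM} showed that a smallest counterexample
to Conjecture~\ref{Fulkerson} would be cyclically 5-edge-connected.

Conjecture~\ref{Berge} has been verified for several classes of graphs that are
close to being 3-edge-colorable. Steffen \cite{Steffen} treated the cyclically
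4-edge-connected graphs in which three perfect matchings miss at most four edges.
Karab\'a\v{s}, M\'a\v{c}ajov\'a, Nedela and \v{S}koviera \cite{KMNS} removed the
connectivity assumption when three edges are missed. Sun \cite{Sun} proved the
conjecture for cubic graphs with a circuit missing one vertex, and for bridgeless
cubic graphs with a 2-factor formed by two circuits.

Both of Sun's classes consist of graphs of oddness at most 2. For oddness 2 in
general, the best bound we know of is due to Sun and Wang \cite{SW}, who obtained
a perfect matching cover of order 11. The Fan--Raspaud Conjecture, a consequence
of Conjecture~\ref{Fulkerson}, was proved for oddness 2 by M\'a\v{c}ajov\'a and
\v{S}koviera \cite{MS}.

Let $F$ be a 2-factor of a bridgeless cubic graph $G$ with exactly two odd
circuits. Our main result, Theorem~\ref{main}, says that if five edge-disjoint
paths join the odd circuits, then four perfect matchings cover $F$. Together with
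the complement of $F$ they cover $G$. Hence Conjecture~\ref{Berge} holds for every
cyclically 5-edge-connected cubic graph of oddness 2. The Petersen graph shows
that the numbers four and five cannot be lowered.

We also show, in Theorem~\ref{seven}, that every bridgeless cubic graph of oddness
2 has a perfect matching cover of order 7. The same argument gives order 5 when an
edge joins the odd circuits, and this recovers both results of \cite{Sun}. We do
not settle Conjecture~\ref{Berge} for all graphs of oddness 2. If the odd circuits
are not adjacent and can be separated by at most four edges, our bound is 7.

The proofs are algebraic. We form a $4\times4$ determinant from derivatives of the
Pfaffian of the Tutte matrix, so that each of its monomials is a product of four
perfect matchings. Its lowest part turns out to be divisible by the square of one
binomial for each even circuit of $F$, and this forces a monomial that contains
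all edges of $F$. Besides classical determinant identities we use the
path-matching formula of Cunningham and Geelen \cite{CG}, in the form given by
Frank and Szeg\H{o} \cite{FS}, and an observation of Haj\'os \cite{Hajos} on
multiple roots.

\section{Technical lemmas}

For $U\subseteq V(G)$, let $\delta(U)$ be the set of edges with exactly one end in
$U$, and let $d(U)=|\delta(U)|$. Such an edge-cut is {\em trivial} if one of its
sides is a single vertex. We often identify a circuit with its vertex set.

Throughout this section $G$ is a simple 3-edge-connected cubic graph with vertex
set $V$. Give each edge $e$ a variable $x_e$, and put $x^M=\prod_{e\in M}x_e$ for
$M\subseteq E(G)$. All polynomials have rational coefficients. The {\em Tutte
matrix} $T$ is the skew-symmetric matrix with $T_{uv}=-T_{vu}=\pm x_{uv}$ for
$uv\in E(G)$ and with zeros elsewhere. Its Pfaffian $f=\Pf T$ is a sum of terms
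$\pm x^M$, one for each perfect matching $M$, and $\det T=f^2\neq0$. Let
$N=T^{-1}$. We write $A[X,Y]$ for the submatrix of $A$ with rows $X$ and
columns $Y$.

We need three standard facts. For $u\ne v$, the polynomial
\[
f_{uv}:=fN_{uv}
\]
is, up to sign, the Pfaffian of the Tutte matrix of $G-u-v$. For lists $X,Y$ of
$k$ vertices each, Jacobi's identity gives
\begin{equation}\label{jacobi}
\Delta(X,Y):=f^2\det N[X,Y]=\pm\det T[V\setminus Y,V\setminus X],
\end{equation}
so $\Delta(X,Y)$ is a polynomial. Finally, for all $X,Y\subseteq V$,
multiplication by $N$ identifies the kernels of $N[X,Y]$ and
$T[V\setminus Y,V\setminus X]$. Hence
\begin{equation}\label{nullity}
\rank N[X,Y]=\rank T[V\setminus Y,V\setminus X]+|X|+|Y|-|V|.
\end{equation}

For $W\subseteq E(G)$ and a polynomial $g\ne0$, let $\ini_W(g)$ be the sum of the
terms of $g$ of least total degree in the variables $x_e$, $e\in W$. We have
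$\ini_W(gh)=\ini_W(g)\ini_W(h)$.

The rank in the next theorem equals the maximum value of a path-matching
\cite{CG}, and the formula for that value is the one in \cite{FS}.

\begin{thm}[\cite{CG,FS}]\label{pathmatching}
Let $H$ be a simple graph with Tutte matrix $T_H$, and let $X,Y,R$ partition
$V(H)$. Then
\[
\rank T_H[X\cup R,Y\cup R]=|R|+\min_S\big(|S|-o(S)\big).
\]
Here $S$ ranges over the vertex sets that meet every path from $X$ to $Y$, and
$o(S)$ is the number of odd components of $H-S$ disjoint from $X\cup Y$.
\end{thm}

The theorem is usually stated for independent sets $X$ and $Y$, but edges inside
$X$ or inside $Y$ affect neither side. Applying it to $G-(X\cap Y)$ and using
\eqref{nullity}, we get, for arbitrary $X,Y\subseteq V$,
\begin{equation}\label{rank}
\rank N[X,Y]=\min_S\big(|S|-o(S)\big),
\end{equation}
where $S\supseteq X\cap Y$ meets every path from $X$ to $Y$.

\begin{Lemma}\label{count}
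\begin{enumerate}[$(1)$]
\item If $C_1$ and $C_2$ are disjoint circuits of $G$ and every edge-cut
separating them has at least five edges, then $\rank N[C_1,C_2]\ge4$.
\item Let $s\ne t$. Let $X$ consist of $s$ and two of its neighbors other than
$t$, and let $Y$ consist of $t$ and two of its neighbors other than $s$. If
$\Delta(X,Y)=0$, then there is an independent set $S\subseteq V\setminus\{s,t\}$
such that $G-S$ has exactly $|S|$ components, each joined to $S$ by exactly three
edges, and $s$ and $t$ lie in different components.
\end{enumerate}
\end{Lemma}

\begin{proof}
For (1) put $X_0=X=C_1$ and $Y_0=Y=C_2$. For (2) put $X_0=\{s\}$ and $Y_0=\{t\}$.
In both cases $X_0\cap Y=Y_0\cap X=\emptyset$. Moreover, a vertex of $X_0$ has at
most one neighbor outside $X$, and likewise for $Y_0$ and $Y$.

Let $S$ attain the minimum in \eqref{rank}, and let $O_1,\dots,O_m$ be the
components counted by $o(S)$. Let $P$ be the union of $X_0$ and the components of
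$G-S$ that meet $X$. Define $Q$ similarly from $Y_0$ and $Y$. The sets
$P,Q,O_1,\dots,O_m$ are disjoint, and each edge leaving one of them has an end in
$S$.

Consider the sum $d(P)+d(Q)+\sum_i d(O_i)$, and put $S^*=S\setminus(X_0\cup Y_0)$.
An edge with an end in $S^*$ is counted at most once. Any other counted edge has
an end in $S\cap(X_0\cup Y_0)$, say in $X_0$. Its other end is not in $X$, because
$X\setminus S^*\subseteq P$. So each vertex of $S\cap(X_0\cup Y_0)$ accounts for
at most one such edge, which is counted at most twice. Therefore
\[
d(P)+d(Q)+\sum_{i=1}^m d(O_i)\le3|S|-|S\cap(X_0\cup Y_0)|.
\]
Each $d(O_i)$ is at least 3. In case (1) we have $d(P),d(Q)\ge5$, so
$3(|S|-m)\ge10$ and the rank is at least 4.

In case (2) we have $d(P),d(Q)\ge3$ and $|S|-m\le2$, so equality holds throughout.
Thus $|S|=m+2$, the vertices $s,t$ are not in $S$, and each of the sets
$P,Q,O_i$ is left by exactly three edges. Every edge at $S$ goes to one of these
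sets. As $G$ is 3-edge-connected, they are precisely the components of $G-S$.
\end{proof}

The next lemma is our source of perfect matchings.

\begin{Lemma}\label{identity}
Let $X=u_1\dots u_k$ and $Y=v_1\dots v_k$ be paths of $G$ with no common edge, and
let $\xi$ be the product of the variables of their edges.
\begin{enumerate}[$(1)$]
\item If $k=3$, then each monomial of $\xi f_{u_2v_2}\Delta(X,Y)$ has the form
$x^{M_1}x^{M_2}x^{M_3}$, where $M_1,M_2,M_3$ are perfect matchings and every edge
incident with $u_2$ or $v_2$ lies in exactly one of them.
\item If $k=4$, then each monomial of
\begin{equation}\label{D4}
\xi\Big(f_{u_2v_2}f_{u_3v_3}\Delta(X,Y)
+\Delta(u_1u_2u_3,v_2v_3v_4)\,\Delta(u_2u_3u_4,v_1v_2v_3)\Big)
\end{equation}
has the form $x^{M_1}x^{M_2}x^{M_3}x^{M_4}$, where $M_1,\dots,M_4$ are perfect
matchings.
\end{enumerate}
\end{Lemma}

\begin{proof}
The operator $\theta_e=x_e\,\partial/\partial x_e$ selects from $f$ the terms that
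contain $x_e$. Put $\alpha_i=\theta_{u_iu_{i+1}}$ and
$\beta_i=\theta_{v_iv_{i+1}}$ for $1\le i<k$, and let $\alpha_0$ and $\beta_0$ be
the identity. Define
\[
D=\det(\alpha_i\beta_jf)_{0\le i,j<k}.
\]
Each entry is a signed sum of monomials of perfect matchings. So each monomial of
$D$ is a product of $k$ such monomials.

Eliminating with the corner entry $f$, we find
$D=f^k\det(\alpha_i\beta_j\log f)_{1\le i,j<k}$. For distinct edges $e=ab$ and
$e'=a'b'$ with $T_{ab}=x_e$ and $T_{a'b'}=x_{e'}$, differentiation of
$\log f=\frac12\log\det T$ gives
\[
\frac{\partial^2\log f}{\partial x_e\,\partial x_{e'}}
=-\frac12\tr\Big(N\frac{\partial T}{\partial x_e}N\frac{\partial T}{\partial x_{e'}}\Big)
=-(N_{aa'}N_{bb'}-N_{ab'}N_{ba'}).
\]
Hence $D=\pm\xi f^k\det B$, where $B$ is the $(k-1)\times(k-1)$ matrix of
contiguous $2\times2$ minors of $A=(a_{ij})=N[X,Y]$. Here a minor is
{\em contiguous} if its rows are consecutive and its columns are consecutive.

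Let $k=3$. The Desnanot--Jacobi identity gives $\det B=a_{22}\det A$, so
$D=\pm\xi f_{u_2v_2}\Delta(X,Y)$. The three operators $\theta_e$ with $e$ incident
with a given vertex sum to the identity on monomials of perfect matchings. Row and
column operations therefore turn $D$ into $\pm\det(\theta_e\theta_{e'}f)$, where
$e$ runs over the edges at $u_2$ and $e'$ over the edges at $v_2$. This proves (1).

Let $k=4$. For $i,j\in\{1,2\}$, let $A_{ij}$ be the contiguous $3\times3$ minor of
$A$ with first row $i$ and first column $j$. We apply the Desnanot--Jacobi
identity to $B$, to the four contiguous $3\times3$ submatrices of $A$, and to $A$.
This gives
\begin{align*}
B_{22}\det B&=a_{22}a_{33}A_{11}A_{22}-a_{23}a_{32}A_{12}A_{21},\\
B_{22}\det A&=A_{11}A_{22}-A_{12}A_{21}.
\end{align*}
Substitute the second equation into the first and use
$B_{22}=a_{22}a_{33}-a_{23}a_{32}$. For a generic matrix $A$ we may cancel
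$B_{22}$, and we obtain the polynomial identity
\[
\det B=a_{22}a_{33}\det A+A_{12}A_{21}.
\]
So $\pm D$ is the polynomial \eqref{D4}.
\end{proof}

Haj\'os \cite{Hajos} observed that in characteristic zero a nonzero polynomial
with a nonzero root of multiplicity $r$ has more than $r$ terms. We use the case
$r=2$ in the following form.

\begin{Lemma}\label{hajos}
Let $a_1,b_1,\dots,a_r,b_r$ be nonconstant monomials, no two of which share a
variable, and let $\varepsilon_1,\dots,\varepsilon_r\in\{1,-1\}$. If a polynomial
$g\ne0$ is divisible by $\prod_i(a_i+\varepsilon_ib_i)^2$, then some monomial of
$g$ is divisible by $\prod_ia_ib_i$.
\end{Lemma}

\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. Regard $g$ as a polynomial
in the variables of $a_1b_1$, with coefficients that are polynomials in the other
variables. Put $z=a_1/b_1$, and group the monomials into classes, two monomials
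being in the same class if their ratio is an integer power of $z$.

Multiplication by $(a_1+\varepsilon_1b_1)^2=b_1^2(z+\varepsilon_1)^2$ maps classes
into classes, and distinct classes into distinct ones. Hence the part of $g$ in
some class is a monomial times $(z+\varepsilon_1)^2p(z)$ with $p\ne0$. A
polynomial in $z$ with one or two terms has no multiple root other than $0$. So
$g$ has three monomials $\mu z^{-i},\mu,\mu z^{j}$ with $i,j\ge1$. All their
exponents are nonnegative, so $a_1b_1$ divides $\mu$. The coefficient of $\mu$ is
nonzero and divisible by $\prod_{i\ge2}(a_i+\varepsilon_ib_i)^2$, and we apply the
induction hypothesis to it.
\end{proof}

\section{Main results}

We first prove the main theorem for graphs without nontrivial small cuts.

\begin{Lemma}\label{4pm}
Let $G$ be a $3$-edge-connected cubic graph all of whose $3$-edge-cuts are
trivial. Let $F$ be a $2$-factor of $G$ with exactly two odd circuits $C_1$ and
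$C_2$. If every edge-cut separating $C_1$ from $C_2$ has at least five edges, then
four perfect matchings of $G$ cover $E(F)$.
\end{Lemma}

\begin{proof}
Both odd circuits have length at least 5 and $G$ is simple, so we may use the
notation of Section~2. We look for paths $X$ in $C_1$ and $Y$ in $C_2$ for which
the lowest part of \eqref{D4} comes from its first summand alone.

Let $\Sigma=\delta(C_2)$. For a polynomial $g$, let $\nu(g)$ be the least total
degree of a term of $g$ in the variables of $\Sigma$, with $\nu(0)=\infty$. Extend
$\nu$ to a valuation of the field of rational functions, with valuation ring
$\mathcal O=\{g:\nu(g)\ge0\}$. Put $U=V\setminus C_2$.

Let $X'\subseteq C_1$ and $Y'\subseteq C_2$ have $k$ elements each. The matrix
$T[V\setminus Y',V\setminus X']$ has $k$ more rows than columns indexed by $U$. So
each term of its determinant uses at least $k$ entries from $T[U,C_2]$, and
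\eqref{jacobi} gives
\begin{equation}\label{lower}
\nu(\Delta(X',Y'))\ge k.
\end{equation}

\vskip2mm
\noindent\textbf{Claim 1.} \emph{If $X'$ and $Y'$ consist of three consecutive
vertices of $C_1$ and of $C_2$, respectively, then $\Delta(X',Y')\ne0$. Moreover,
$C_1$ contains a path $X=u_1u_2u_3u_4$ with $\rank N[X,C_2]=4$.}
\vskip2mm

Suppose $\Delta(X',Y')=0$, and take $S$ from Lemma~\ref{count}(2). All 3-edge-cuts
are trivial and $|S|\ge2$, so each component of $G-S$ is a single vertex. Then $G$
is bipartite, a contradiction.

It follows that any three consecutive rows of $N[C_1,C_2]$ are independent. If any
four consecutive rows were dependent, then going around $C_1$ would show that all
rows lie in the span of three of them. This contradicts Lemma~\ref{count}(1).
Claim 1 is proved, and we fix such a path $X$.

\vskip2mm
\noindent\textbf{Claim 2.} \emph{There is a set $J\subseteq C_2$ of four vertices
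with $\nu(\Delta(X,J))=4$.}
\vskip2mm

By \eqref{nullity}, the matrix $T[U,V\setminus X]$ has rank $|U|$. Its columns
indexed by $U\setminus X$ are independent, because $G[U]-u_1$ has a perfect
matching and hence a nonsingular Tutte matrix. So there is a set
$I_0\subseteq C_2$ of four vertices with $\det T[U,(U\setminus X)\cup I_0]\ne0$.
Deleting any vertex from $C_2$ leaves a path with a perfect matching, so the
columns of $T[C_2,C_2\setminus I_0]$ are independent as well. Choose a set
$J\subseteq C_2$ of four vertices with
$\det T[C_2\setminus J,C_2\setminus I_0]\ne0$.

The terms of $\det T[V\setminus J,V\setminus X]$ of degree 4 in the variables of
$\Sigma$ are those that use no entry with row in $C_2$ and column in $U$. By
Laplace expansion their sum is
\[
\sum_{I\subseteq C_2,\ |I|=4}\pm\det T[U,(U\setminus X)\cup I]\cdot
\det T[C_2\setminus J,C_2\setminus I].
\]
In the summand for $I$, each monomial contains exactly those variables of $\Sigma$
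whose edges are incident with $I$. So different summands cannot cancel, and the
summand for $I_0$ is nonzero. Claim 2 is proved.

\vskip2mm
\noindent\textbf{Claim 3.} \emph{$C_2$ contains a path $Y=v_1v_2v_3v_4$ such that}
\[
\nu(\Delta(X,Y))<\nu(\Delta(u_1u_2u_3,v_2v_3v_4))+\nu(\Delta(u_2u_3u_4,v_1v_2v_3)).
\]

Number the vertices $w_j$ of $C_2$ cyclically, and put
$a_j=N[X,J]^{-1}N[X,w_j]$. By Cramer's rule, \eqref{lower} and Claim 2, each
vector $a_j$ lies in $\mathcal O^4$. The vectors $a_j$ with $w_j\in J$ are the four
unit vectors. Define
\[
\ell_j(y)=\det(a_{j-1},a_j,a_{j+1},y),\qquad d_j=\ell_j(a_{j+2}).
\]
The linear form $\ell_j$ is nonzero by Claim 1. Let $n_j$ be the least valuation
of its coefficients. Divide $\ell_j$ by an element of valuation $n_j$ and reduce
modulo the maximal ideal of $\mathcal O$. We obtain a nonzero linear form
$\lambda_j$ over the residue field, which vanishes on the reduction of $a_j$.

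The three-term Pl\"ucker relation says that
\[
\ell_j(y)\ell_{j+1}(z)-\ell_j(z)\ell_{j+1}(y)=\pm d_j\det(a_j,a_{j+1},y,z).
\]
Taking unit vectors for $y$ and $z$, we see that $\lambda_j$ and $\lambda_{j+1}$
are proportional whenever $\nu(d_j)>n_j+n_{j+1}$. If this inequality held for all
$j$, then one nonzero form would vanish on the reductions of all the $a_j$, and
hence on the unit vectors. So there is an index $j$ with
\[
\nu(d_j)\le n_j+n_{j+1}.
\]
Take $Y=w_{j-1}w_jw_{j+1}w_{j+2}$. Then $\Delta(X,Y)=\Delta(X,J)\,d_j$ has
valuation at most $4+n_j+n_{j+1}$.

On the other hand, let $X'\subseteq X$ have three elements. For each $i$ we have
\[
N[X',w_{i-1}w_iw_{i+1}]=N[X',J]\cdot(a_{i-1},a_i,a_{i+1}),
\]
and the $3\times3$ minors of the last matrix are, up to sign, the coefficients of
$\ell_i$. The Cauchy--Binet formula and \eqref{lower} give
$\nu(\Delta(X',w_{i-1}w_iw_{i+1}))\ge3+n_i$. So the right side in Claim 3 is at
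least $6+n_j+n_{j+1}$. Claim 3 is proved.

\vskip2mm

Let $D$ be the polynomial \eqref{D4} for these paths $X$ and $Y$. For $u\in C_1$
and $v\in C_2$, the graph $F-u-v$ has a perfect matching, so $\nu(f_{uv})=0$.
Claim 3 now shows that $D\ne0$ and
\[
\ini_\Sigma(D)=\xi\cdot\ini_\Sigma(f_{u_2v_2})\cdot\ini_\Sigma(f_{u_3v_3})
\cdot\ini_\Sigma(\Delta(X,Y)).
\]
Let $M=E(G)\setminus E(F)$. As $\Sigma\subseteq M$, the polynomial
$\ini_M(\ini_\Sigma(f_{uv}))$ is, up to sign, the Pfaffian of the Tutte matrix of
$F-u-v$. It equals
\[
\pm\,m_u\,m'_v\prod_Z(p_Z+\varepsilon_Zq_Z).
\]
Here $m_u$ and $m'_v$ are the monomials of the perfect matchings of the paths
$C_1-u$ and $C_2-v$. The product is over the even circuits $Z$ of $F$, the two
perfect matchings of $Z$ have monomials $p_Z$ and $q_Z$, and the sign
$\varepsilon_Z$ depends only on $Z$.

The monomial $m_{u_2}m_{u_3}$ contains the variable of every edge of $C_1$ except
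$u_2u_3$, and that variable divides $\xi$. The same holds for $C_2$. Hence the
nonzero polynomial $\ini_M(\ini_\Sigma(D))$ is divisible by
\[
x^{E(C_1)}\,x^{E(C_2)}\prod_Z(p_Z+\varepsilon_Zq_Z)^2.
\]
By Lemma~\ref{hajos}, one of its monomials is divisible by $x^{E(F)}$. This is a
monomial of $D$, so by Lemma~\ref{identity}(2) it equals
$x^{M_1}x^{M_2}x^{M_3}x^{M_4}$ for some perfect matchings $M_1,\dots,M_4$. These
cover $E(F)$.
\end{proof}

In the reductions below, a side $U$ of an edge-cut is {\em shrunk} as follows. If
$d(U)=3$, we contract $U$ to one vertex. If $d(U)=2$, we delete $U$ and join the
outer ends of the two cut edges by a new edge, which represents both of them.
Applied to a connected bridgeless cubic graph, either operation gives a connected
bridgeless cubic graph.

\begin{thm}\label{main}
Let $G$ be a bridgeless cubic graph with a $2$-factor $F$ that has exactly two odd
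circuits. Suppose that five edge-disjoint paths join these two circuits. Then four
perfect matchings of $G$ cover $E(F)$. In particular, $G$ has a perfect matching
cover of order $5$ that contains $E(G)\setminus E(F)$.
\end{thm}

\begin{proof}
Let $C_1,C_2$ be the odd circuits. By Menger's theorem, the hypothesis says that
every edge-cut separating them has at least five edges. We use induction on
$|V(G)|$. A component without odd circuits of $F$ can be covered with two perfect
matchings contained in $F$, so we assume that $G$ is connected. By
Lemma~\ref{4pm} we may also assume that $G$ has a nontrivial edge-cut of size 2
or 3.

This cut contains zero or two edges of $F$, so it meets at most one circuit of
$F$. It does not separate $C_1$ from $C_2$. Hence it has a side $U$ that is
disjoint from one odd circuit and does not contain the other. The graph $F[U]$
consists of even circuits and at most one path. Color the edges of $F$ that meet
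$U$ alternately with 2 and 3, and give color 1 to the other edges that meet $U$.
Each vertex of $U$ sees all three colors. By parity, the cut edges have three
different colors if $d(U)=3$, and the same color if $d(U)=2$.

Shrink $U$ to obtain $G'$, and let $F'$ be the 2-factor corresponding to $F$. As
$|U|\equiv d(U)\pmod 2$, a circuit of $F$ that crosses the cut keeps its parity.
So $F'$ has exactly two odd circuits. An edge-cut of $G'$ separating them gives an
edge-cut of $G$ of the same size separating $C_1$ from $C_2$. By induction, four
perfect matchings of $G'$ cover $E(F')$.

We extend each of them to $G$ by a color class on $U$. If $d(U)=3$, we use the
color of the cut edge that the matching contains. If $d(U)=2$, a matching
containing the new edge is extended by the color of the cut edges, and any other
matching may be extended by either remaining color. Consider the contracted
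vertex, or an end of the new edge. Its two edges in $F'$ lie in two different
matchings among the four. Hence we can arrange that colors 2 and 3 are both used,
and then the extended matchings cover $E(F)$.
\end{proof}

\begin{cor}\label{cyc5}
Every cyclically $5$-edge-connected cubic graph of oddness at most $2$ has a
perfect matching cover of order $5$. This applies in particular to cyclically
$5$-edge-connected cubic graphs with a hamiltonian path, and to those with a
$2$-factor of at most three circuits.
\end{cor}

\begin{proof}
A graph of oddness $0$ is covered by three perfect matchings. For oddness 2, every
edge-cut separating two circuits has at least five edges, so Theorem~\ref{main}
applies. A 2-factor with at most three circuits has at most two odd ones.

Given a hamiltonian path, its first, third, fifth, \dots\ edges form a perfect
matching. A circuit of the complementary 2-factor that avoids both ends of the
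path alternates between edges on and off the path, so it is even. Thus the oddness
is at most 2.
\end{proof}

We now drop the assumption on paths. The tool is a statement about a single
matching.

\begin{Lemma}\label{3pm}
Let $G$ be a bridgeless cubic graph. Let $B$ be a matching that misses exactly two
vertices $s$ and $t$ and is disjoint from some perfect matching $M$. Then $G$ has
three perfect matchings that cover $B$, such that every edge incident with $s$ or
$t$ lies in exactly one of them.
\end{Lemma}

\begin{proof}
We use induction on $|V(G)|$. The case $|V(G)|=2$ is clear. All components have
even order, so $s$ and $t$ lie in the same component. On the other components we
use $B$ three times. So we assume that $G$ is connected.

Suppose that $G$ has a 2-edge-cut with sides $U_1\ni s$ and $U_2$. Let $G_i$ be
obtained by shrinking $U_{3-i}$, and let $e_i$ be its new edge. Both sides have
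even order, so $M$ induces a perfect matching of each $G_i$.

If $t\in U_2$, then $B$ contains exactly one cut edge $y_1y_2$, where
$y_i\in U_i$. The edges of $B$ inside $U_1$ miss exactly $s$ and $y_1$ in $G_1$,
and those inside $U_2$ miss exactly $y_2$ and $t$ in $G_2$. Induction gives three
perfect matchings of each $G_i$, exactly one of which contains $e_i$. They combine
into the required matchings of $G$.

If $t\in U_1$, then $B$ contains both cut edges or neither. So it induces a
matching $B_1$ of $G_1$, to which we apply induction. One of the three resulting
matchings agrees with $B_1$ on $e_1$. This is clear if $e_1\in B_1$. Otherwise an
end of $e_1$ is covered by $B_1$ or belongs to $\{s,t\}$, so one of the three
avoids $e_1$. We extend this matching by the edges of $B$ in $U_2$. We extend the
other two by any perfect matchings of $G_2$ that contain or avoid $e_2$ as needed.

We may now assume that $G$ is 3-edge-connected and has at least four vertices.
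Then $G$ is simple. Choose $X$ and $Y$ as in Lemma~\ref{count}(2), and regard them
as paths with middle vertices $s$ and $t$. They have no common edge. Suppose that
$\Delta(X,Y)\ne0$. For $W=E(G)\setminus B$ we have $\ini_W(f_{st})=\pm x^B$. So
some monomial of $\xi f_{st}\Delta(X,Y)$ is divisible by $x^B$, and
Lemma~\ref{identity}(1) finishes the proof.

It remains to treat the case $\Delta(X,Y)=0$. Take $S$ from
Lemma~\ref{count}(2), and let $P\ni s$, $Q\ni t$ and $O_1,\dots,O_{|S|-2}$ be the
components of $G-S$. They all have odd order, so $M$ contains exactly one edge
leaving each. The matching $B$ contains an odd number of edges of $\delta(O_i)$,
and hence exactly one, since $B\cap M=\emptyset$. It contains an even number of
edges of $\delta(P)$ and of $\delta(Q)$, and it covers $S$. By symmetry we may
assume that $B$ contains two edges $e,e'$ of $\delta(P)$ and no edge of
$\delta(Q)$. Let $e''$ and $r$ be the edges of $M$ in $\delta(P)$ and $\delta(Q)$,
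respectively.

Contract each component of $G-S$ to a vertex. The result is a 3-edge-connected
bipartite cubic graph $\Gamma$, in which $M$ induces a perfect matching
$M_\Gamma$. We claim that $\Gamma$ has a perfect matching $M'$ with $r\in M'$ and
$e''\notin M'$. Write $r=zy$ with $y\in S$. If the claim fails, then Hall's
theorem gives a set $K$ of contracted vertices, with $z\notin K$, whose
neighborhood $K'$ in $\Gamma-z-y-e''$ is smaller than $K$. Counting the edges at
$K$ gives $3|K|\le3|K'|+2+1\le3|K|$. Equality means that $r$ and $e''$ are the
only edges leaving $K\cup K'\cup\{y\}$, a contradiction. So $M'$ exists, and we
choose the notation so that $e'\in M'$.

Let $\Gamma'$ be obtained from $\Gamma$ by deleting $M_\Gamma$ and adding a new
copy of each edge of $M'$. Both $\Gamma$ and $\Gamma'$ are bipartite and cubic, so
by K\"onig's theorem each splits into three perfect matchings. Both graphs contain
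every edge of $B$ incident with $S$, and both contain each edge of $\delta(Q)$
exactly once. The multiplicities of $(e,e',e'')$ are $(1,1,1)$ in $\Gamma$ and
$(1,2,0)$ in $\Gamma'$.

Let $G_P$ be obtained from $G$ by shrinking the complement of $P$. The edges of
$B$ inside $P$, together with $e'$, form a matching of $G_P$. It misses exactly
$s$ and the end of $e$ in $P$, and it is disjoint from the perfect matching
induced by $M$. Induction gives three perfect matchings of $G_P$ that use $e$
exactly once and $e'$ at least once. So they use $(e,e',e'')$ with multiplicities
$(1,1,1)$ or $(1,2,0)$. Accordingly, we combine them with the three perfect
matchings of $\Gamma$ or of $\Gamma'$.

Next, shrink the complement of $Q$. The edges of $B$ inside $Q$ miss exactly $t$
and the contracted vertex. Induction gives three perfect matchings that use each
edge of $\delta(Q)$ once, and so they fit the three matchings already chosen.

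Finally, consider a component $O_i$. One of our matchings contains the edge of $B$
in $\delta(O_i)$, and we extend it by the edges of $B$ inside $O_i$. The other two
also extend into $O_i$, because each edge of the graph obtained by shrinking the
complement of $O_i$ lies in a perfect matching. The three perfect matchings of $G$
obtained in this way are as required.
\end{proof}

\begin{thm}\label{seven}
Let $G$ be a bridgeless cubic graph with a $2$-factor $F$ that has exactly two odd
circuits. Then $G$ has a perfect matching cover of order $7$. If an edge joins the
two odd circuits, then $G$ has a perfect matching cover of order $5$.
\end{thm}

\begin{proof}
Let $C_1,C_2$ be the odd circuits, and let $M=E(G)\setminus E(F)$. Choose edges
$uu'$ of $C_1$ and $vv'$ of $C_2$. The set $E(F)\setminus\{uu',vv'\}$ is the union
of two matchings, one missing exactly $u,v$ and the other missing exactly $u',v'$.
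Lemma~\ref{3pm} covers each of them by three perfect matchings, and these also
cover $uu'$ and $vv'$. Adding $M$, we get a cover of order 7.

Now let $st$ be an edge with $s\in C_1$ and $t\in C_2$. Let $M'$ consist of $st$
and a perfect matching of $F-s-t$. Choose edges $sp$ of $C_1$ and $tq$ of $C_2$.
Then $E(F)\setminus(M'\cup\{sp,tq\})$ is a matching that misses exactly $p,q$ and
is disjoint from $M$. By Lemma~\ref{3pm}, three perfect matchings cover it
together with $sp$ and $tq$. With $M$ and $M'$ they cover $G$.
\end{proof}

The second statement contains both theorems of \cite{Sun}. If a 2-factor consists
of two odd circuits, then an edge joins them. If a circuit $C$ misses only the
vertex $s$, take a neighbor $p$ of $s$, and consider the perfect matching formed
by $sp$ and alternate edges of $C-p$. Every circuit of the complementary 2-factor
that avoids $s$ and $p$ alternates between edges of $C$ and chords of $C$. So
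either all its circuits are even, or it has exactly two odd circuits, which are
joined by $sp$.

We close with the obstacle to extending Theorem~\ref{main}. If three edges
separate the odd circuits, then $\rank N[C_1,C_2]\le3$ by \eqref{rank}, and the
first summand of \eqref{D4} vanishes for all paths $X$ in $C_1$ and $Y$ in $C_2$.
If four edges separate them, the count in Lemma~\ref{count} no longer guarantees
rank 4. We leave open whether the bound 7 can be lowered to 5 in the presence of
such small cuts.

\end{document}
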